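\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Conj}[Th]{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Prob}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
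\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{Generic ordinarity for sparse hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hypersurface cut out in the torus by a generic Laurent
polynomial with a given support. Suppose that the exponents in each face
of the Newton polytope generate the lattice of that face. We prove that
the hypersurface is then ordinary in all but finitely many
characteristics. This applies to every normal and every very ample
polytope, and proves a conjecture of Wan for these polytopes at all large
primes. For an arbitrary polytope we obtain ordinarity at the large primes
congruent to $1$ modulo a power of Wan's exponent. We also show by an
example that the conjecture is false if small primes are allowed.
\end{abstract}

\maketitle

\section{Introduction}

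Let $g$ be a Laurent polynomial in $n$ variables over a finite field of
characteristic $p$, regular with respect to its Newton polytope $\D$. The
zeta function of the hypersurface $g=0$ in the torus has one nontrivial
factor. The $p$-adic Newton polygon of this factor lies on or above a Hodge
polygon, which is read off from the numbers of lattice points in the
dilates of $\D$ \cite{AS, DL}. When the two polygons agree, $g$ is called
{\it ordinary}.

For which $p$ is a generic $g$ ordinary? For complete intersections in
projective space every $p$ will do, by the work of Deligne and Illusie
\cite{Il}. Adolphson and Sperber \cite{AS} conjectured that for any $\D$
all large primes will do, and Wan \cite{W93} found counterexamples. He
later proposed a corrected statement \cite[Section 9]{W08}, which involves
two integers $I(\D)$ and $I_\infty(\D)$ measuring how far $\D$ is from
being normal. It predicts generic ordinarity when $p\equiv1\pmod{I(\D)}$,
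and also when $p$ is large and $p\equiv1\pmod{I_\infty(\D)}$. The central
case is $I_\infty(\D)=1$, which means that $\D$ is very ample. A related
conjecture for exponential sums is \cite[Conjecture 7.8]{LW}.

The main tool so far has been to cut $\D$ into simplices. Wan's
decomposition theorems \cite{W93, W04}, and Le's version for arbitrary
regular subdivisions \cite{Le}, give generic ordinarity for $p\equiv1$
modulo the denominator of a regular triangulation. This handles polytopes
with a regular unimodular triangulation, and Wan also treated polytopes of
small dimension \cite{W04}. Zhu \cite[Corollary 1.12]{Zhu} obtained
ordinarity at large primes under an additional combinatorial hypothesis on
$\D$. However, a normal polytope need not have a unimodular triangulation,
and a very ample polytope which is not normal never has one \cite{BG}. A
triangulation then imposes a congruence on $p$ that is absent from the
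conjecture.

In this paper we remove that congruence (Theorem~\ref{T:main}). In
particular, for every very ample polytope all but finitely many primes are
ordinary. The proof starts from an arbitrary regular triangulation, with
denominator $D$. Using the Koszul complex of the logarithmic derivatives of
$g$, we reduce ordinarity at the large primes $p\equiv r\pmod D$ to the
nonvanishing of certain determinants of power series in characteristic
zero (Sections~\ref{S:algebra} and~\ref{S:frobenius}). For $r=1$ they are
visibly nonzero. We pass from $r=1$ to other residue classes by inertia
groups at the primes dividing $D$. These act through the geometric
monodromy group, because the generic hypersurface has good reduction at
those primes (Section~\ref{S:galois}).

The part of Wan's conjecture that concerns all primes turns out to be
false, and Section~\ref{S:example} gives a counterexample. For the part that
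concerns large primes our result is complete when $I_\infty(\D)=1$. In
general we prove it only with $I_\infty(\D)$ replaced by a power of itself.

\section{Newton polygons and exponents of polytopes}\label{S:statements}

Fix a finite set $A\subset\Z^n$ whose convex hull $\D$ has dimension
$n\geq1$. We place $A$ and $\D$ in the hyperplane $u_0=1$ of $\R^{n+1}$ and
denote the points of $A$ by $v_1,\dots,v_m\in\Z^{n+1}$. Let $S$ be the
semigroup of lattice points in the cone over $\D$, graded by $|u|=u_0$.
Define $h_0,\dots,h_n$ by
$$\sum_{u\in S}T^{|u|}=\frac{h_0+h_1T+\dots+h_nT^n}{(1-T)^{n+1}},$$
and put $d=\sum h_k$. A Laurent polynomial $g(x_1,\dots,x_n)$ supported on
$A$ will be written as
$$f=x_0\,g=\sum_{j=1}^m a_jx^{v_j}.$$
It is {\it regular} if for every face $\G$ of $\D$, including $\D$ itself,
the system
\begin{equation}\label{e:regular}
\sum_{v_j\in\G}a_jx^{v_j}\,v_j=0
\end{equation}
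of $n+1$ equations has no solution in the torus over the algebraic closure.

Let $g$ be regular over $\F_q$, and let $L(f,T)$ be the $L$-function of the
exponential sums of $f$ on the $(n+1)$-dimensional torus. Then
$$L_g(T):=L(f,T)^{(-1)^n}=(1-T)P_g(qT)$$
is a polynomial of degree $d$, where $P_g$ is the nontrivial factor of the
zeta function of $g=0$. The $q$-adic Newton polygon of $L_g$ lies on or
above the {\it Hodge polygon}, which has a side of slope $k$ and horizontal
length $h_k$ for each $k$ (see \cite{AS, DL, W08}).

\begin{Def}
A regular $g$ is {\it ordinary} if these two polygons coincide. A prime $p$
is {\it ordinary for $A$} if the polynomials supported on $A$ that are
regular and ordinary contain a dense open subset of $\overline\F_p^{\,m}$.
We say {\it ordinary for $\D$} when $A$ consists of all lattice points
of~$\D$.
\end{Def}

Let $S_1\subseteq S$ be generated by the lattice points of $\D$. The
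exponent $I(\D)$ is the least positive integer $c$ such that $cu\in S_1$
for all $u\in S$. The exponent $I_\infty(\D)$ is defined in the same way
using only $u$ of large degree. Thus $I(\D)=1$ for normal polytopes and
$I_\infty(\D)=1$ for very ample ones.

\begin{Conj}[Wan \cite{W08}]\label{Cj:wan}
A prime $p$ is ordinary for $\D$ in each of the following cases:
\begin{enumerate}
\item $p\equiv1\pmod{I(\D)}$;
\item $p\equiv1\pmod{I_\infty(\D)}$ and $p$ is sufficiently large.
\end{enumerate}
\end{Conj}

We will use a coarser invariant. For a face $\G$ put
$L_\G=\Z^{n+1}\cap\R\G$. Let $e=e(A)$ be the least positive integer such
that, for every face $\G$, the group generated by $A\cap\G$ contains
$eL_\G$.

\begin{Lem}\label{L:e}
\begin{enumerate}
\item If $A$ consists of all lattice points of $\D$, then $e$ divides both
$I(\D)$ and $I_\infty(\D)$.
\item If a prime $\ell$ does not divide $e$, then a generic polynomial over
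$\overline\F_\ell$ supported on $A$ is regular.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The group $L_\G$ is generated by the elements $u\in S\cap L_\G$ of large
degree. If $cu$ is a sum of points of $A$, then all these points lie in $\G$.

(2) The vectors $v_j\in\G$ span a space of dimension $\dim\G+1$ modulo
$\ell$. So for fixed $x$ the system \eqref{e:regular} imposes $\dim\G+1$
independent linear conditions on $a$. These conditions depend only on the
image of $x$ in a torus of dimension $\dim\G$. Hence the set of $a$ for
which there is a solution has dimension at most $m-1$.
\end{proof}

Choose a regular triangulation $\cT$ of $\D$ with vertices in $A$. We regard
its simplices, including the empty one, as subsets of $\{1,\dots,m\}$. For
$u\in S$ let $\bar u\in\Q_{\geq0}^m$ be the unique vector which is supported
on a simplex of $\cT$ and satisfies $\sum_j\bar u_jv_j=u$. The
{\it denominator} $D$ of $\cT$ is the least common denominator of all
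$\bar u$. Here is our main result.

\begin{Th}\label{T:main}
Let $D_e$ be the largest divisor of $D$ all of whose prime factors divide
$e$. Then all but finitely many primes $p\equiv1\pmod{D_e}$ are ordinary
for $A$. In particular, if $A\cap\G$ generates $L_\G$ for every face $\G$,
then all but finitely many primes are ordinary for $A$.
\end{Th}

We prove it at the end of Section~\ref{S:galois}. Together with
Lemma~\ref{L:e} it gives the following.

\begin{Cor}\label{C:ample}
If $\D$ is very ample, for instance normal or smooth, then all but finitely
many primes are ordinary for $\D$. For arbitrary $\D$ there is a positive
integer $c$ such that all sufficiently large primes
$p\equiv1\pmod{I_\infty(\D)^c}$ are ordinary for $\D$.
\end{Cor}

\begin{Ex}
Let $v_1,\dots,v_8$ be the images of the standard basis in
$\Z^8/\Z\gamma$, where $\gamma=(5,5,5,-3,-3,-3,-3,-3)$. This set has two
triangulations, with denominators $5$ and $3$. The decomposition theorems
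therefore apply to $p\equiv1\pmod5$ and to $p\equiv1\pmod3$. A facet is
obtained by omitting one of the first three points and one of the last
five. It is a unimodular simplex because $\gcd(5,3)=1$. Hence $e=1$, and
every large prime is ordinary.
\end{Ex}

\section{Some combinatorial algebra}\label{S:algebra}

In this section we degenerate the twisted de Rham complex of $f$ along
$\cT$ and describe the limit. The description is the one familiar from
hypergeometric systems, see Stienstra \cite{St} and Borisov and Horja
\cite{BH}. We include the proofs because we need it over a ring of finite
type over $\Z$.

Since $\cT$ is regular, there is an open cone of vectors $\omega\in\R^m$
with the following property: for each $u\in S$, the function
$c\mapsto\omega\cdot c$ on $\{c\in\R^m_{\geq0}:\sum c_jv_j=u\}$ attains its
minimum only at $\bar u$. Every open cone contains a basis of $\Z^m$, so we
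can fix a basis $\omega^1,\dots,\omega^m$ in this one. Introduce coordinates
$t_i$ and $s_i$ by
$$a_j=\prod_i t_i^{\omega^i_j},\qquad t_i=s_i^D .$$
The Laurent monomials in $s$ are exactly the expressions
$a^c=\prod_i s_i^{D\omega^i\cdot c}$ with $c\in\frac1D\Z^m$. The derivation
$\theta_j=a_j\partial/\partial a_j$ multiplies $a^c$ by $c_j$. Put
$$\e_u=a^{\bar u}x^u,\qquad z_j=a_jx^{v_j},\qquad
R=\bigoplus_{u\in S}\Z[s]\,\e_u .$$
By the choice of the $\omega^i$,
\begin{equation}\label{e:product}
z_j\e_u=\e_{u+v_j}\ \text{ if }\ \supp\bar u\cup\{j\}\in\cT,\qquad
z_j\e_u\in s_1\cdots s_m\,R\ \text{ otherwise.}
\end{equation}
Thus $R$ is a graded module over $\Z[s][z_1,\dots,z_m]$.

Call $b\in S$ a {\it box element} if all $\bar b_j<1$, and put
$\sigma(b)=\supp\bar b$. Box elements have degree at most $n$. Every $\e_u$
is uniquely of the form $z^\nu\e_b$, where $b$ is a box element,
$\nu\in\N^m$ and $\sigma(b)\cup\supp\nu\in\cT$. For $r$ prime to $D$ let
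$r*b$ be the box element whose vector consists of the fractional parts of
the entries of $r\bar b$. This defines an action of $(\Z/D)^*$ on box
elements which preserves $\sigma(b)$.

For a box element $b$ consider the graded algebra
$$J_b=\Q[y_1,\dots,y_m]\Big/\Big(y^\nu\ \text{ with }
\sigma(b)\cup\supp\nu\notin\cT;\ \ \sum_j v_{ji}y_j\ \text{ for }
0\leq i\leq n\Big).$$
The monomial relations define the face ring of the closed star of
$\sigma(b)$. This star is a ball, so its face ring is Cohen--Macaulay. The
$n+1$ linear forms are a system of parameters, hence a regular sequence
\cite[Chapter 5]{BrH}. Choose a monomial basis of $J_b$ depending only on
$\sigma(b)$. Let $\cB$ be the set of pairs $\beta=(b,\nu)$ with $y^\nu$ in
this basis, and put $|\beta|=|b|+|\nu|$. Then $\cB$ indexes a basis of
$$J=\bigoplus_bJ_b .$$

Let $f_i=x_i\partial f/\partial x_i=\sum_jv_{ji}z_j$. By \eqref{e:product},
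the quotient of $R\otimes\Q$ by the $s_i$ and the $f_i$ is $J$. Comparing
Hilbert series, we see that $\cB$ has exactly $h_k$ elements of degree $k$.

For each $k\leq n+1$, the elements $z^\nu\e_b$ with $(b,\nu)\in\cB$ of
degree $k$, together with $\sum_if_iR_{k-1}$, span $R_k$ over $\Q$ at $s=0$.
This is expressed by the nonvanishing of a minor at $s=0$. Multiply these
minors and all their transforms under $s_i\mapsto\zeta_is_i$,
$\zeta_i^D=1$. We get $\delta\in\Z[t]$ with $\delta(0)\neq0$. Put
$$N=D\,|\delta(0)|,\qquad \cO=\Z[1/N][s_1,\dots,s_m,1/\delta],\qquad
R_\cO=R\otimes_{\Z[s]}\cO .$$
Since $R_{k+1}=\sum_jz_jR_k$ for $k\geq n$, we have in all degrees
\begin{equation}\label{e:span}
R_\cO=\sum_{(b,\nu)\in\cB}\cO\,z^\nu\e_b+\sum_{i=0}^nf_iR_\cO .
\end{equation}

Consider a point of $\Spec\cO$ with $s_1\cdots s_m\neq0$ and residue field
$K$. The fibre of $R_\cO$ is the Cohen--Macaulay ring $K[S]$
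\cite[Chapter 6]{BrH}, and $K[S]/(f_0,\dots,f_n)$ is finite-dimensional by
\eqref{e:span}. Hence $g$ is regular at this point, since a solution of
\eqref{e:regular} would give a line of common zeros of the $f_i$. Also
$f_0,\dots,f_n$ is a regular sequence. The operators
$$D_i=x_i\frac{\partial}{\partial x_i}+f_i\quad(0\leq i\leq n),\qquad
\nabla_j=\theta_j+z_j\quad(1\leq j\leq m)$$
on $R_\cO$ commute with each other. Filtering by degree, we find that
\begin{equation}\label{e:koszul}
\parbox{0.82\textwidth}{\it the Koszul complex of $D_0,\dots,D_n$ on $K[S]$
has cohomology only in the top degree, where its dimension is $d$.}
\end{equation}

\begin{Prop}\label{P:basis}
The module $H=R_\cO/\sum_iD_iR_\cO$ is free over $\cO$ with basis
$\xi_{b,\nu}=\nabla^\nu\e_b$, $(b,\nu)\in\cB$. The class of $\e_u$ is a
combination of those $\xi_\beta$ for which $|\beta|\leq|u|$.

Write $\xi$ for the row of basis elements, and define matrices $M_j$ over
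$\cO$ by $\nabla_j\xi=\xi M_j$. Then $M_j(0)$ is the matrix of
multiplication by $y_j$ on $J$.
\end{Prop}

\begin{proof}
Up to terms of lower degree, $\xi_{b,\nu}$ equals $z^\nu\e_b$ and $D_i$
equals $f_i$. So \eqref{e:span} and induction on the degree give the
statement about $\e_u$. The $\xi_\beta$ are independent by \eqref{e:koszul}
at the generic point.

On $R_\cO/(s)$ the operators $\nabla_j$ are linear, and
$\nabla_j\e_u=\bar u_j\e_u+z_j\e_u$. It follows that
$D_i=\sum_jv_{ji}\nabla_j$ there. Suppose $\sigma(b)\cup\supp\nu\notin\cT$,
and let $\tau=\supp\nu\setminus\sigma(b)$. Modulo $(s)$ we have
$\prod_{j\in\tau}\nabla_j\,\e_b=\prod_{j\in\tau}z_j\,\e_b=0$, and so
$\nabla^\nu\e_b=0$. Therefore the maps $y^\nu\mapsto\nabla^\nu\e_b$ are well
defined on the $J_b$, and give a map $J\to H/(s)\otimes\Q$. It takes basis
to basis and turns $y_j$ into $\nabla_j$.
\end{proof}

We have obtained an integrable connection with logarithmic poles along
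$s_1\cdots s_m=0$ and nilpotent residues at the origin. Consequently
(see \cite{YT}) there is a unique matrix $Y$ over $\Q[[s]]$ with
\begin{equation}\label{e:Y}
\theta_jY=YM_j-M_j(0)\,Y\quad(1\leq j\leq m),\qquad Y(0)=1,
\end{equation}
and it converges near $s=0$.

\begin{Def}
Let $\cB_k=\{\beta\in\cB:|\beta|\leq k\}$ and
$r*\cB_k=\{(r*b,\nu):(b,\nu)\in\cB_k\}$. For $0\leq k\leq n$ and
$r\in(\Z/D)^*$, let $W_{k,r}\in\Q[[s]]$ be the minor of $Y$ with rows
$r*\cB_k$ and columns $\cB_k$.
\end{Def}

Note that $W_{k,1}(0)=1$. For other $r$ the series $W_{k,r}$ may well vanish
at the origin.

\section{Frobenius matrices and Hasse determinants}\label{S:frobenius}

The series $W_{k,r}$ do not depend on a prime. Our next result shows that
they control all large primes in one residue class.

\begin{Th}\label{T:criterion}
If $W_{k,r}\neq0$ for $0\leq k\leq n$, then all but finitely many primes
$p\equiv r\pmod D$ are ordinary for $A$.
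\end{Th}

The proof uses Dwork's Frobenius operator \cite{Dw}. Fix a prime
$p\equiv r\pmod D$ with $p\nmid N$ and $p>3(n+1)$. Let
$\hat\cO\subset\Z_p[[s]]$ be the $p$-adic completion of $\cO$. A superscript
$\varphi$ will denote the substitution $s_i\mapsto s_i^p$ in the
coefficients. For example, $\e_u^\varphi=a^{p\bar u}x^u$.

Write $\exp(z+z^p/p)=\sum_k c_kz^k$, so that $c_k=1/k!$ for $k<p$. Let
$\pi^{p-1}=-p$. Dwork's estimate says that the coefficient $c_k\pi^k$ of
$z^k$ in $\exp\pi(z-z^p)$ has valuation at least $k(p-1)/p^2$. Hence
$\ord_pc_k\geq-3k/p^2$. Let $\psi$ be the map, linear in the coefficients,
which sends $x^{pu}$ to $(-p)^{|u|}x^u$ and all other monomials to $0$. Put
$$\alpha=\psi\circ\prod_{j=1}^m\exp(z_j+z_j^p/p)
=\exp(-f^\varphi)\circ\psi\circ\exp(f).$$
This is the usual Dwork operator after the substitution of $x_0$ for
$\pi x_0$. By \eqref{e:product} we have
$\alpha(\e_w)=\sum_u\alpha_{u,w}\,\e_u^\varphi$ with $\alpha_{u,w}\in\Q[s]$
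and
\begin{equation}\label{e:estimate}
\ord_p\alpha_{u,w}\geq|u|-3(p|u|-|w|)/p^2\geq|u|(1-3/p).
\end{equation}
These valuations are integers and $p>3(n+1)$. So for each $k\leq n+1$,
\begin{equation}\label{e:divisible}
p^k\ \text{ divides }\ \alpha_{u,w}\quad\text{whenever }|u|\geq k .
\end{equation}

By \eqref{e:estimate}, $\alpha$ maps the $p$-adic completion of $R_\cO$ to
that of its twist by $\varphi$. The second expression for $\alpha$ gives
$\alpha D_i=pD_i^\varphi\alpha$ and $\alpha\nabla_j=\nabla_j^\varphi\alpha$,
where $\nabla_j^\varphi=\theta_j+pz_j^\varphi$. The decomposition
$R_\cO=\bigoplus_\beta\cO\xi_\beta\oplus\sum_iD_iR_\cO$ persists after
completion. Hence $\alpha$ induces a map on cokernels,
$\xi\mapsto\xi^\varphi\Phi$, where the matrix $\Phi$ over $\hat\cO$ satisfies
\begin{equation}\label{e:horizontal}
\theta_j\Phi+pM_j^\varphi\,\Phi=\Phi M_j .
\end{equation}
By \eqref{e:divisible} and Proposition~\ref{P:basis}, the row $\beta$ of
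$\Phi$ is divisible by $p^{|\beta|}$. Write
$\Phi=\operatorname{diag}(p^{|\beta|})\,\Psi$. The {\it Hasse determinant}
$\mathrm{Ha}_k\in\F_p[s,1/\delta]$ is the reduction modulo $p$ of the
principal minor of $\Psi$ indexed by $\cB_k$. Put $d_k=\#\cB_k$ and
$E_k=\sum_{i\leq k}ih_i$.

\begin{Lem}\label{L:hasse}
If $\mathrm{Ha}_k\neq0$ for $0\leq k\leq n$, then $p$ is ordinary for $A$.
\end{Lem}

\begin{proof}
Let $s\in(\F_q^*)^m$ be a point with $\delta(s)\neq0$, and denote its
Teichm\"uller lift by the same letter. Let $\alpha_q$ be the composition of
the specializations of $\alpha$ at $s,s^p,\dots,s^{q/p}$. It is completely
continuous by \eqref{e:estimate}. Dwork's trace formula \cite{Dw, Se} reads
$$L_g(T)=\prod_{i=0}^{n+1}\det(1-q^iT\alpha_q)^{(-1)^i\binom{n+1}{i}} .$$
The Koszul complex of the $D_i$ on the completed module has cohomology only
in the top degree, because this holds modulo $p$ by \eqref{e:koszul}.
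Therefore
$$L_g(T)=\det\big(1-T\,\Phi(s^{q/p})\cdots\Phi(s^p)\Phi(s)\big).$$

The matrix $\bigwedge^{d_k}\Phi$ is divisible by $p^{E_k}$. All its rows
except the one indexed by $\cB_k$ are divisible by $p^{E_k+1}$. So the
coefficient of $T^{d_k}$ in $L_g$, divided by $q^{E_k}$, is congruent modulo
$p$ to $\pm\,\mathrm{Ha}_k(s)\mathrm{Ha}_k(s^p)\cdots\mathrm{Ha}_k(s^{q/p})$.
If no $\mathrm{Ha}_k(s)$ vanishes, then the Newton polygon passes through
every vertex $(d_k,E_k)$ of the Hodge polygon, and $g$ is ordinary. The
image of this set of points $s$ contains a dense open set of coefficient
vectors $a$.
\end{proof}

\begin{Lem}\label{L:origin}
The rows of $\Psi(0)$ indexed by $\cB_k$ are supported on the columns
$r*\cB_k$, and the corresponding minor is a $p$-adic unit.
\end{Lem}

\begin{proof}
We compute $\alpha(\e_{p*b})$ modulo $(s)$. By \eqref{e:product}, only those
$\e_u^\varphi$ occur for which $p\bar u-\overline{p*b}\in\N^m$. This forces
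$\bar u-\bar b\in\N^m$, so the class of each such term lies in $J_b$. The
term $u=b$ has coefficient
$$(-p)^{|b|}\Big/\prod_j\lfloor p\bar b_j\rfloor!\ ,$$
which has valuation $|b|$. The other terms are divisible by $p^{|b|+1}$, by
\eqref{e:divisible}. Thus $\Phi(0)$ sends $1\in J_{p*b}$ to an element
$G_b\in J_b\otimes\Q_p$ whose constant term has valuation $|b|$.

Setting $s=0$ in \eqref{e:horizontal} gives $\Phi(0)y_j=py_j\Phi(0)$. So
$\Phi(0)$ sends $y^\nu\in J_{p*b}$ to $p^{|\nu|}y^\nu G_b$. It follows that
the row $(b,\mu)$ of $\Phi(0)$ has an entry of valuation $|b|+|\mu|$ in the
column $(p*b,\mu)$. Its other nonzero entries lie in columns $(p*b,\nu)$
with $|\nu|<|\mu|$. The submatrix of $\Psi(0)$ in question is therefore
triangular with units on the diagonal.
\end{proof}

The next argument rests on the fact that the rows of Frobenius of smallest
valuation are horizontal modulo $p$. This is a form of the horizontality of
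the conjugate filtration \cite{Ka}; see also \cite{BV}.

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
Fix $k$, and let $M_j'$ be the matrix of $\nabla_j$ on $\bigwedge^{d_k}H$.
Let $\lambda$ be the row vector of maximal minors of the rows $\cB_k$ of
$\Psi$. Apply \eqref{e:horizontal} to $\bigwedge^{d_k}\Phi$, take the row
$\cB_k$, and divide by $p^{E_k}$. Since the whole matrix is divisible by
$p^{E_k}$, we get
$$\theta_j\lambda\equiv\lambda M_j'\pmod p .$$

Let $\lambda^0$ be the row vector of maximal minors of the rows $r*\cB_k$ of
$Y$. The row $(b,\nu)$ of $M_j(0)Y$ is a combination of rows $(b,\nu')$ of
$Y$ with $|\nu'|<|\nu|$. If $(b,\nu)$ belongs to $r*\cB_k$, then so do these
$(b,\nu')$. Hence the last term of \eqref{e:Y} contributes nothing to the
minors, and
$$\theta_j\lambda^0=\lambda^0M_j' .$$
By Lemma~\ref{L:origin}, $\lambda(0)=c\,\lambda^0(0)$ for a $p$-adic unit $c$.

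The Euler operator $\sum_is_i\partial/\partial s_i$ is an integer combination
of the $\theta_j$. Let $M'$ be the same combination of the $M_j'$, and let a
subscript $i$ denote the homogeneous part of degree $i$ in $s$. Then
$$\lambda^0_i\,(i-M'_0)=\sum_{i'<i}\lambda^0_{i'}M'_{i-i'},$$
and $\lambda$ satisfies the same recursion modulo $p$. The matrix $M'_0$ is
nilpotent, so $i-M'_0$ is invertible over $\Z_p$ for $0<i<p$. Therefore
$\lambda^0_i$ is $p$-integral and $\lambda_i\equiv c\lambda_i^0\pmod p$ for
all $i<p$. The coordinate indexed by $\cB_k$ gives
$$\mathrm{Ha}_k\equiv c\,W_{k,r}\pmod p\qquad\text{in degrees less than }p .$$
Fix one nonzero coefficient of $W_{k,r}$. If $p$ exceeds its degree and does
not divide its numerator, then $\mathrm{Ha}_k\neq0$. Now apply
Lemma~\ref{L:hasse}.
\end{proof}

\section{Some Galois theory}\label{S:galois}

It remains to show that $W_{k,r}\neq0$ when $r\equiv1\pmod{D_e}$. We first
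restate this in terms of monodromy.

Let $\cS^\circ$ be the complex variety $\{t_1\cdots t_m\,\delta(t)\neq0\}$.
It contains a punctured polydisc around $t=0$. The spaces
$\C[S]/\sum_iD_i\C[S]$ form a vector bundle $\cH$ on $\cS^\circ$ with
connection $\nabla$ and with frame $a^{-\bar b}\xi_{b,\nu}$. Let $F_k$ be
the subbundle spanned by the frame elements indexed by $\cB_k$.

By \eqref{e:Y}, the horizontal sections near $t=0$ are
$$\xi\,Y^{-1}\exp\Big(-\sum_jy_j\log a_j\Big)\,c,\qquad c\in J\otimes\C .$$
We use this formula to identify horizontal sections with $J\otimes\C$, and we
drop the symbol $\otimes\,\C$. For $\omega\in\Z^m$ consider the loop in the
punctured polydisc that adds $2\pi i\omega$ to $\log a$. It replaces $\xi$ by
$\xi\Theta$, where $\Theta$ acts on $J_b$ as the scalar
$\exp(2\pi i\,\omega\cdot\bar b)$. It therefore conjugates the $M_j$ by
$\Theta$, and by uniqueness it replaces $Y$ by $\Theta^{-1}Y\Theta$. So its
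monodromy $T_\omega$ has Jordan decomposition
\begin{equation}\label{e:local}
T_\omega^{\rm ss}|_{J_b}=\exp(2\pi i\,\omega\cdot\bar b),\qquad
T_\omega^{\rm u}=\exp(-2\pi i\,\omega\cdot y).
\end{equation}
Different box elements give different characters of $\Z^m$.

Let $\fm=(y_1,\dots,y_m)$, with $\fm^i=(1)$ for $i\leq0$. The basis elements
of $J$ outside $r*\cB_k$ span the subspace
$$U_{k,r}=\bigoplus_b\fm^{\,k+1-|b|}J_{r*b},$$
which is stable under the $y_j$. Hence $W_{k,r}$ vanishes at a point of the
punctured polydisc exactly when the horizontal subspace $U_{k,r}$ meets
$F_k$ nontrivially there.

The monomials of positive degree span a horizontal subbundle
$\cH^+\subset\cH$ of corank one. Its space of horizontal sections is
$J^+=\fm J_0\oplus\bigoplus_{b\neq0}J_b$, which contains every $U_{k,r}$. Let
$G\subset GL(J^+)$ be the Zariski closure of the monodromy group of $\cH^+$.

The following proposition is the only place where $e$ enters. Its proof
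combines the branch cycle argument \cite{Fr} with good reduction.

\begin{Prop}\label{P:inertia}
Let $r\in(\Z/D)^*$ with $r\equiv1\pmod{D_e}$. Then there is $\gamma\in G$
such that
\begin{equation}\label{e:conj}
\gamma^{-1}T_\omega\gamma=(T_\omega^{\rm ss})^r\,T_\omega^{\rm u}
\quad\text{on }J^+\quad\text{for all }\omega\in\Z^m .
\end{equation}
\end{Prop}

\begin{proof}
The classes $r$ for which such a $\gamma$ exists are closed under
multiplication. So we may fix a prime $\ell$ which divides $D$ but not $e$,
and assume that $r\equiv1$ modulo the part of $D$ prime to $\ell$. Fix also
a prime $\ell'\nmid D$ and an embedding $\Q_{\ell'}\subset\C$.

Let $\cS\subset\Spec\Z[a_1^{\pm1},\dots,a_m^{\pm1}]$ be the open subscheme
of regular polynomials. Then $\cS^\circ$ is a dense open subset of
$\cS(\C)$. Let $X$ be a smooth projective toric scheme over $\Z$ whose fan
refines the normal fan of $\D$. By regularity, the closure of $g=0$ and the
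toric boundary form a relative normal crossing divisor in $X\times\cS$
\cite{Kh}. Hence the groups $H^n(\T^n\setminus\{g=0\},\Q_{\ell'})$ are the
stalks of a lisse sheaf on $\cS[1/\ell']$
\cite[Th.\ finitude, Appendice]{SGA4}. We obtain a representation
$$\rho:\pi_1(\cS_\Q)\to\pi_1(\cS[1/\ell'])\to GL(V).$$
Let $G_V$ be the Zariski closure of the image of the topological fundamental
group of $\cS(\C)$. By the comparison theorem, $G_V$ contains
$\rho(\pi_1(\cS_{\overline\Q}))$.

Let $S^+=S\setminus\{0\}$. By Batyrev's theorem \cite[Theorem 7.13]{Ba}, the
assignment
$$x_0^k\,x^{u'}\mapsto(-1)^k(k-1)!\,\frac{x^{u'}}{g^k}\,
\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$$
induces an isomorphism from $\C[S^+]/\sum_iD_i\C[S^+]$ onto
$H^n(\T^n\setminus\{g=0\},\C)$. Differentiating with respect to $a_j$ shows
that it takes $\nabla$ to the Gauss--Manin connection. So $J^+$ is a quotient
of the monodromy representation $V\otimes\C$, and $G_V$ maps into $G$.

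Since $\delta(0)\neq0$, the scheme
$\Sigma=\Spec\Q[[t]][1/(t_1\cdots t_m)]$ maps to $\cS_\Q$. By Abhyankar's
lemma \cite[XIII]{SGA1},
$$\pi_1(\Sigma)=\hat\Z(1)^m\rtimes\Gal(\overline\Q/\Q).$$
The first factor is the profinite completion of the group of loops $\omega$.
The second acts on it through the cyclotomic character $\chi$. Choose
$\sigma$ in an inertia group at $\ell$ with $\chi(\sigma)\equiv r\pmod D$.
This is possible because $\chi$ maps the inertia group onto the factor
$\Z_\ell^*$ of $\hat\Z^*$. Let $\tilde\sigma$ be the image of $\sigma$ in
$\pi_1(\cS_\Q)$ through $\Sigma$. The operators $T_\omega$ on $V$ are
quasi-unipotent by the monodromy theorem, and the $\ell'$-component of
$\chi(\sigma)$ is $1$. Therefore
\begin{equation}\label{e:branch}
\rho(\tilde\sigma)\,T_\omega\,\rho(\tilde\sigma)^{-1}
=(T_\omega^{\rm ss})^{\chi(\sigma)}\,T_\omega^{\rm u}\quad\text{on }V .
\end{equation}

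We claim that $\rho(\tilde\sigma)\in G_V$. The scheme $\cS$ is smooth over
$\Z$, and its fibre at $\ell$ is nonempty by Lemma~\ref{L:e}. So it has a
point with values in the strict henselization of $\Z$ at $\ell$, whose
fraction field is the fixed field of our inertia group. This point gives a
second lift $\tilde\sigma'\in\pi_1(\cS_\Q)$ of $\sigma$. The spectrum of the
strict henselization is simply connected and maps to $\cS[1/\ell']$, so
$\rho(\tilde\sigma')=1$. Two lifts of $\sigma$ differ by an element of
$\pi_1(\cS_{\overline\Q})$, and the claim follows.

Let $\gamma\in G$ be the image of $\rho(\tilde\sigma)^{-1}$. On $J^+$ the
order of $T_\omega^{\rm ss}$ divides $D$, so \eqref{e:branch} gives
\eqref{e:conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $r\equiv1\pmod{D_e}$ be prime to $D$. By Theorem~\ref{T:criterion} it is
enough to show that $W_{k,r}\neq0$ for each $k$. Take $\gamma$ as in
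Proposition~\ref{P:inertia}. By \eqref{e:local} and the uniqueness of the
Jordan decomposition, $\gamma$ commutes with every $y_j$. It also maps $J_b$
onto $J_{r*b}$ for $b\neq0$, and it preserves $\fm J_0$. Hence
$$\gamma\,U_{k,1}=U_{k,r}.$$

Choose a base point in the punctured polydisc at which $W_{k,1}\neq0$. Let
$F\subset J^+$ be the fibre of $F_k\cap\cH^+$ at this point. Then
$U_{k,1}\cap F=0$.

Suppose that $W_{k,r}=0$. Then the horizontal subspace $U_{k,r}$ meets $F_k$
nontrivially at all nearby points. This condition is the vanishing of a
holomorphic determinant, so it persists under analytic continuation in
$\cS^\circ$. Thus $\gamma'U_{k,r}\cap F\neq0$ for every $\gamma'$ in the
monodromy group. The set of such $\gamma'$ is Zariski closed, so it contains
$G$. Taking $\gamma'=\gamma^{-1}$ we get $U_{k,1}\cap F\neq0$, a
contradiction.
\end{proof}

\section{An example in characteristic $11$}\label{S:example}

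We now turn to part (1) of Conjecture~\ref{Cj:wan}.

\begin{Th}\label{T:counter}
There is a lattice polytope $\D$ of dimension $33$ with $I(\D)=10$ such that
no regular polynomial in characteristic $11$ with Newton polytope $\D$ is
ordinary.
\end{Th}

Regular polynomials do exist in this case, by Lemma~\ref{L:e}.

\begin{proof}
Let
$$\gamma=(\underbrace{3,\dots,3}_{10},\ \underbrace{-4,\dots,-4}_{10},\
10,\ -10,\ -2,\ \underbrace{1,\dots,1}_{12})\in\Z^{35}.$$
Its entries add up to zero, so the lattice $\Z^{35}/\Z\gamma\cong\Z^{34}$ is
graded by the sum of the coordinates. Let $v_1,\dots,v_{35}$ be the images
of the standard basis and $\D$ their convex hull. To $z\in\Z^{35}$ we attach
the closed interval
$$\Lambda(z)=\{\tau\in\R:z+\tau\gamma\geq0\}.$$
The class $u$ of $z$ lies in $S$ if and only if $\Lambda(z)\neq\emptyset$.
For a positive integer $c$, the element $cu$ is a sum of points $v_j$ if and
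only if $\Lambda(z)$ meets $\frac1c\Z$.

{\it Lattice points of $\D$.} Suppose that $\tau\in\Lambda(z)$ is not an
integer. Writing $\{\cdot\}$ for the fractional part, we have
$$|u|\geq\sum_j\{\tau\gamma_j\}\geq10\big(\{3\tau\}+\{-4\tau\}+\{\tau\}\big)
\geq10,$$
since the sum in parentheses is a positive integer. So the $v_j$ are the
only lattice points of $\D$.

{\it The exponent.} Suppose that neither endpoint of $\Lambda(z)$ lies in
$\frac1{10}\Z$. Then modulo $\Z$ the left endpoint is $\frac13$ or
$\frac23$, and the right one is $\frac14$ or $\frac34$. So $\Lambda(z)$
contains an integer translate of $[\frac23,\frac34]$, which contains
$\frac7{10}$. Thus $10u\in S_1$ for all $u\in S$. On the other hand,
$\Lambda(z)=\{\frac1{10}\}$ for $z_j=-\lfloor\gamma_j/10\rfloor$. Hence
$I(\D)=10$.

{\it A necessary condition for ordinarity.} Let $p=11$. We use the
Artin--Hasse series $\sum_k\lambda_kz^k$, which has $p$-integral
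coefficients with $\lambda_k=1/k!$ for $k<p$. For $u,w\in S$ put
$$K_{u,w}=\sum_{\kappa}\prod_j\lambda_{\kappa_j}a_j^{\kappa_j},\qquad
\text{summed over }\kappa\in\N^{35}\text{ with }\sum_j\kappa_jv_j=pu-w .$$
The Dwork operator built from this series has matrix $(\varpi^{|u|}K_{u,w})$
with $\ord_p\varpi=1$. For $g$ over $\F_q$, the Fredholm determinant of the
corresponding iterate is $\prod_{i\geq0}L_g(q^iT)^{\binom{n+i}{i}}$
\cite{AS, W93}. If $g$ is ordinary, this series has exactly
$\#\{u\in S:|u|=k\}$ reciprocal roots of slope $k$. The exterior power
argument of Lemma~\ref{L:hasse} then shows that
$\det(K_{u,w})_{|u|,|w|\leq k}$ is nonzero modulo $p$ for every $k$.

If $w$ is in the interior of the cone and $u$ is not, then $K_{u,w}=0$. So,
as in Wan's boundary decomposition \cite{W93}, the block indexed by the
interior points of degree at most $k$ must be invertible modulo $p$. We will
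show that it is singular for $k=12$.

{\it Interior points.} An interior point $u$ has a representative $z$ with
$z+\tau\gamma>0$ for some $\tau\in(0,1)$ such that no $\tau\gamma_j$ is an
integer. Then $z_j\geq-\lfloor\tau\gamma_j\rfloor$, and so
$$|u|\geq-\sum_j\lfloor\tau\gamma_j\rfloor
=12+10\big(\lfloor4\tau\rfloor-\lfloor3\tau\rfloor\big)+\lfloor2\tau\rfloor .$$
Hence $|u|\geq12$. Equality holds exactly when
$\tau\in(0,\frac14)\cup(\frac13,\frac12)$ and
$z_j=-\lfloor\tau\gamma_j\rfloor$. This gives five points $u_1,\dots,u_5$.

All the vectors below are constant on the six groups of equal entries of
$\gamma$, so we list six coordinates, in the order $(3,-4,10,-10,-2,1)$. The
last two columns of the table give solutions $\kappa\geq0$ of
$\sum_j\kappa_jv_j=11u_i-w$ for $w=u_3$ and $w=u_4$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 &\tau&z&w=u_3&w=u_4\\ \hline
u_1&(0,\frac1{10})&(0,1,0,1,1,0)&(0,10,2,8,10,0)&(1,9,3,7,10,0)\\
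u_2&(\frac1{10},\frac15)&(0,1,-1,2,1,0)&(3,6,1,9,8,1)&(4,5,2,8,8,1)\\
u_3&(\frac15,\frac14)&(0,1,-2,3,1,0)&(6,2,0,10,6,2)&(7,1,1,9,6,2)\\
u_4&(\frac13,\frac25)&(-1,2,-3,4,1,0)&(1,5,9,1,2,4)&(2,4,10,0,2,4)\\
u_5&(\frac25,\frac12)&(-1,2,-4,5,1,0)&(4,1,8,2,0,5)&(5,0,9,1,0,5)
\end{array}$$
Adding $\pm\gamma$ to any of these ten solutions produces a negative entry,
so each of them is unique. In every row the second solution is obtained from
the first by adding $\eta=(1,-1,1,-1,0,0)$. If $(k_1,\dots,k_6)$ is the
first solution, then
$$K_{u_i,u_4}=\Big(\frac{k_2}{k_1+1}\Big)^{10}\,\frac{k_4}{k_3+1}\,
a^\eta\,K_{u_i,u_3}\equiv-a^\eta K_{u_i,u_3}\pmod{11}.$$
Here we used Fermat's little theorem and the equality $k_3+k_4=10$. Two
columns of the block are thus proportional modulo $11$, and the block is
singular for every $a$.
\end{proof}

Theorems~\ref{T:main} and~\ref{T:counter} leave two questions. The first
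concerns the primes $\ell$ dividing $e$, where the generic hypersurface has
bad reduction and the proof of Proposition~\ref{P:inertia} does not apply. A
positive answer would give part (2) of Conjecture~\ref{Cj:wan} for every
polytope.

\begin{Prob}
Can the modulus $D_e$ in Theorem~\ref{T:main} be replaced by $e$?
\end{Prob}

The second question arises because the polytope of Theorem~\ref{T:counter}
is not normal, while the finite set of primes excluded in
Corollary~\ref{C:ample} is not shown to be empty.

\begin{Prob}
Is every prime ordinary for a normal polytope?
\end{Prob}

\end{document}
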